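\documentclass[11pt, reqno]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thml}{Theorem}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\QM}{\mathsf{QM}}
\newcommand{\Usf}{\mathsf{U}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}

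\begin{document}

\title[Quasimap invariants without wall-crossing]
{Quasimap invariants of moduli spaces of Higgs bundles without wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nesterov's formulas for genus 1 quasimap invariants of moduli spaces of Higgs $\mathrm{SL}_2$-bundles on a curve $C$. The original argument combines two wall-crossings, one of which is assumed to be trivial. We use neither, and the proof is unconditional.

We deform the product of $C$ and an elliptic curve to a surface whose ample cone has no walls. This identifies the invariant, up to sign, with the Euler characteristic of a smooth orbifold, which we find from a one-step recursion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Quasimaps}
Fix a smooth projective complex curve $C$ of genus $g\geq 2$ and an elliptic curve $E$. For $d\in\{0,1\}$, let $M(d)$ be the moduli space of semistable Higgs $\mathrm{SL}_2$-bundles of degree $d$ on $C$. A quasimap from $E$ to $M(d)$ is a family of Higgs sheaves, parametrised by $E$, whose general member lies in $M(d)$. It has a degree $(w,a)\in\BZ\oplus\BZ/2$. For $w>0$, counting quasimaps up to translation gives the reduced invariants
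\[\QM^{a,\bullet}_{d,w}\in\BQ\]
of \cite{N1}; we recall them in Section \ref{quasimaps}. If $d=1$, then $a$ is the parity of $w$ and is dropped from the notation. Put
\[\Usf(q)=\log\prod_{n\geq1}(1-q^n).\]
We prove the two main theorems of \cite{N2}.

\begin{thml}[Theorem \ref{main}]\label{A}
\[\sum_{w\ \mathrm{odd}}\QM^{\bullet}_{1,w}\,q^w=(2-2g)2^{2g-1}\big(\Usf(q)-\Usf(-q)\big).\]
\end{thml}

These numbers are also the odd-degree genus 1 Gromov--Witten invariants of $M(1)$, see \cite[Corollary 10.12]{N1}.

\subsection{Degree 0 Higgs bundles}
The same proof covers the stack $M(0)$.

\begin{thml}[Theorem \ref{main}]\label{B}
\[\sum_{w>0}\QM^{1,\bullet}_{0,w}\,q^w=(2-2g)2^{2g-1}\big(\Usf(q)+\Usf(-q)\big).\]
\end{thml}

\subsection{Methods}
Quasimaps correspond to Higgs sheaves on $C\times E$ which are stable for a polarisation close to the class of $C$. Let $M^+$ be their moduli space, and let $M^-$ be the moduli space for a polarisation close to the class of $E$. Like \cite{N2}, we pass from $M^+$ to $M^-$ and compute there.

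In \cite{N2}, the passage rests on Claim 1, which says that Vafa--Witten invariants do not depend on the polarisation. Its proof is sketched from results of Mochizuki, Thomas and Laarakker, under the assumption that they extend to irregular surfaces. The computation on $M^-$ then requires a second wall-crossing, with $\epsilon$-stable quasisections, a master space, obstruction theories of flags and twisted cosections. We replace these steps by two observations.
\begin{itemize}
\item After tensoring our sheaves with a suitable line bundle, we can deform $C\times E$, together with the determinant and two polarisations defining $M^\pm$, to a surface with no walls. On that surface the two moduli spaces are equal (Section \ref{nowalls}).
\item The space $M^-$ is smooth and projective, so its invariant is a signed topological Euler characteristic. One elementary modification along the unstable fibres gives a recursion which determines it (Sections \ref{genus1} and \ref{quot}).
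\end{itemize}
About virtual classes we need only their construction and their deformation invariance.

\subsection{Relation to other work}
The idea of exchanging $C$ and $E$, the group $\Phi$ below, Lemma \ref{insertion} and Lemma \ref{local}(ii) come from \cite{N1,N2}. We prove both lemmas here and use no result of \cite{N2}.

Twisting the determinant and then deforming the surface is a device used for K3 surfaces by G\"ottsche--Huybrechts \cite{GH} and for abelian surfaces by Yoshioka \cite{Yo}. A related deformation argument for virtual invariants appears in \cite{BGJK}. Our use of it is an algebraic version of Donaldson's observation that reducible connections can be avoided when $b_2^+>1$. Mochizuki \cite{Mo} treats the dependence on the polarisation for moduli spaces of sheaves, and Kuhn--Liu--Thimm \cite{KLT} have since proved general wall-crossing formulas for Vafa--Witten invariants. We need neither theory. Elementary modifications along fibres go back to Langton \cite{La}. They were applied to the smooth moduli spaces of fibrewise stable sheaves on elliptic surfaces by Friedman \cite{Fr} and Yoshioka \cite{Yo}.

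\subsection{Notation and conventions}
The group $\BC^*$ scales Higgs fields with character $\mathbf t$. We write $\eu$ for equivariant Euler classes and put $t=\eu(\mathbf t)$. Virtual integrals are defined by localisation,
\[\int_{[M]^\vir}\gamma:=\int_{[M^{\BC^*}]^\vir}\frac{\gamma}{\eu(N^\vir)}.\]
The obstruction sheaf of quasimaps has a trivial quotient $\CO\otimes\mathbf t$, so reduced invariants are obtained by dividing by $\eu(\mathbf t)$.\footnote{In \cite{N2} the class $\eu(\mathbf t)$ is called $-t$. The factor $t$ in the unreduced form of the main theorem there should be read as $\eu(\mathbf t)$.}

We write $e$ for the topological Euler characteristic. On a Deligne--Mumford stack, a point with $k$ automorphisms has weight $1/k$. We use the standard rules: $e$ is additive, it can be computed fibre by fibre along a constructible map, and a variety with a torus action has the same $e$ as its fixed locus. For a smooth proper stack, $e$ is the degree of the top Chern class of the tangent bundle \cite[Section 1]{Be}.

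Let $o\in E$ be the origin and $\tau_x$ the translation by $x\in E$. Put $P_x=\tau_x^*\CO(o)\otimes\CO(-o)$, so that $\tau_x^*L\cong L\otimes P_x^{\deg L}$ for every line bundle $L$ on $E$. The subscript $0$ on $\Hom$ and $\Ext$ denotes the traceless part.

\section{Vafa--Witten and quasimap invariants}

\subsection{Preliminaries}
Fix $w\geq1$. Let $Y$ be a smooth projective surface, $\CL$ a line bundle and $H$ an ample divisor such that $\CL\cdot H$ is odd. Let $M=M(Y,\CL,H)$ be the moduli space of $H$-stable Higgs sheaves $(F,\phi)$, where $F$ is torsion-free of rank 2 and
\[\det F\cong\CL,\qquad \Delta(F):=c_1(F)^2-4\,\ch_2(F)=2w,\qquad \phi\in\Hom(F,F\otimes\omega_Y)_0.\]
For a saturated rank 1 subsheaf $A\subset F$, put $\xi_A=2c_1(A)-c_1(F)$. Stability means that $\xi_A\cdot H<0$ whenever $A$ is $\phi$-invariant. Since $\xi_A\cdot H$ is odd, slope and Gieseker stability agree, and nothing is strictly semistable.

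By Tanaka--Thomas \cite{TT}, $M$ has a $\BC^*$-equivariant perfect obstruction theory of virtual dimension 0. Its virtual tangent complex lies in a triangle
\begin{equation}\label{triangle}
R\Hom(F,F\otimes\omega_Y)_0\otimes\mathbf t\longrightarrow\mathbb T^\vir\longrightarrow R\Hom(F,F)_0[1].
\end{equation}
For a divisor class $\beta$ on $Y$ and a universal sheaf $\CF$, put
\[\mu(\beta)=\mathrm{pr}_{M*}\big(\Delta(\CF)\cdot\beta\big)\in H^2(M,\BQ).\]
Tensoring with a line bundle $L$ identifies $M(Y,\CL,H)$ with $M(Y,\CL\otimes L^2,H)$ and preserves $\mathbb T^\vir$ and $\mu(\beta)$.

The construction of \cite{TT} works in families. Suppose that the surfaces $Y_s$ form a smooth projective family over a smooth connected base, and that $\CL_s$, $H_s$, $\beta_s$ come from line bundles on its total space, with $H_s$ ample and $\CL_s\cdot H_s$ odd. Then the relative moduli space has a relative obstruction theory, and its fixed locus is proper over the base. This gives the usual deformation invariance \cite[Proposition 7.2]{BF}:
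\begin{equation}\label{definv}
\int_{[M(Y_s,\CL_s,H_s)]^\vir}\mu(\beta_s)\quad\text{is independent of }s.
\end{equation}

\subsection{Walls}
A \emph{wall} is a hyperplane $\xi^\perp$, where $\xi$ is an integral divisor class with
\[\xi\equiv c_1(\CL)\pmod 2,\qquad -2w\leq\xi^2<0.\]
Walls are locally finite in the ample cone \cite[Lemma 4.C.2]{HL}. A divisor $H$ with $\CL\cdot H$ odd lies on no wall.

\begin{lemma}\label{chamber}
Two ample classes joined by a segment which meets no wall define the same stable Higgs sheaves.
\end{lemma}

\begin{proof}
For a saturated rank 1 subsheaf $A\subset F$ we have
\[2w=-\xi_A^2+4c_2(A)+4c_2(F/A)\geq-\xi_A^2.\]
The class $\xi_A$ is numerically non-zero by parity. If it is orthogonal to an ample class, then $\xi_A^2<0$ by the Hodge index theorem, so $\xi_A^\perp$ is a wall. Hence $\xi_A$ has constant sign on the segment.
\end{proof}

Now let $S=C\times E$, with projection $\pi\colon S\to C$, so that $\omega_S=\pi^*\omega_C$. Choose $c_0\in C$ and put
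\[\sigma=C\times\{o\},\qquad f=\{c_0\}\times E,\qquad\CL=\CO_S(\sigma+df),\]
\[H_+=2w\sigma+f,\qquad H_-=2\sigma+(2w+1)f,\qquad M^\pm=M(S,\CL,H_\pm).\]
Since $\Delta=4c_2-2d$, both spaces are empty unless $w\equiv d\pmod2$.

Suppose that a wall $\xi^\perp$ contains $\sigma+uf$ with $u>0$. Then $u=-(\xi\cdot\sigma)/(\xi\cdot f)$, and the Hodge index theorem gives
\[-2w\leq\xi^2\leq2(\xi\cdot\sigma)(\xi\cdot f)<0.\]
So $1/w\leq u\leq w$. By Lemma \ref{chamber}, the polarisation $\sigma+uf$ gives $M^+$ for all $0<u<1/w$ and $M^-$ for all $u>w$. Letting $u\to\infty$, we see that $H_-$-stability is stability of the Higgs bundle on the generic fibre of $S\to C$. If $d=1$, then likewise $H_+$-stability is stability on the generic fibre of $S\to E$.

\subsection{Group actions}
Let $\Phi$ be a copy of the group $E$, acting on sheaves and Higgs sheaves on $E$ and on $S$ by
\[x\cdot F=\tau_{2x}^*F\otimes P_x^{-1}.\]
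This action preserves the determinant of our sheaves, so $\Phi$ acts on $M^\pm$. It is the group called $\Phi_1$ in \cite{N2}. As there, $[M^\pm/\Phi]$ carries the obstruction theory descended from $M^\pm$. We put
\[I^\pm=\frac1t\int_{[M^\pm/\Phi]^\vir}1.\]

\begin{lemma}\label{insertion}
The group $\Phi$ acts on $M^\pm$ with finite stabilisers, and for every divisor class $\beta$ on $S$,
\[\int_{[M^\pm]^\vir}\mu(\beta)=8w\,(\beta\cdot f)\,t\,I^\pm.\]
\end{lemma}

\begin{proof}
Let $m\colon\Phi\times S\to S$ be the map $(x,c,y)\mapsto(c,y+2x)$. Along the orbit map $\Phi\to M^\pm$ of $(F,\phi)$, the universal sheaf pulls back to $m^*F$ tensored with a line bundle. So $\Delta(\CF)$ pulls back to $2w\,m^*[\mathrm{pt}]$. A fibre of $m$ projects with degree 4 onto a fibre of $\pi$. Hence $\mu(\beta)$ has degree $8w(\beta\cdot f)$ on $\Phi$. Taking $\beta=\sigma$ shows that no orbit map is constant, so the stabilisers are finite.

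The fixed locus of $M^\pm$ is a $\Phi$-torsor over the fixed locus of $[M^\pm/\Phi]$, and its virtual class and virtual normal bundle are pulled back from there. The projection formula finishes the proof.
\end{proof}

\subsection{Quasimap invariants}\label{quasimaps}
The invariants in Theorems \ref{A} and \ref{B} are
\begin{equation}\label{dictionary}
\QM^{1,\bullet}_{d,w}=I^+.
\end{equation}
For $d=0$ this is their definition. For $d=1$ it is the definition rewritten in terms of sheaves \cite[Section 5]{N1}, as we now recall.

A quasimap is an $E$-flat traceless Higgs sheaf $(F,\phi)$ on $S$, with $\det F\in\CO(c_0)\boxtimes\Pic(E)$, which is stable on the generic fibre of $S\to E$. It is taken up to tensoring with $\Pic(E)$. Flatness and generic stability together say that $F$ is torsion-free and $(F,\phi)$ is $H_+$-stable. By Grothendieck--Riemann--Roch, its degree is $(\Delta(F)/2,\ c_1(F)\cdot f\bmod2)$. If $c_1(F)\cdot f$ is odd, a twist makes $\det F\cong\CL$, and this twist is unique up to $\Pic(E)[2]$.

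So quasimaps of degree $(w,1)$ form the stack $[M^+/\Phi[2]]$, on which $\Phi/\Phi[2]\cong E$ acts by translating the source. The two obstruction theories are the same: each is the pushforward of the deformation complex of $(F,\phi)$ along $S\to E\to\mathrm{pt}$. This gives \eqref{dictionary}.

\section{Removing the walls}\label{nowalls}

\begin{prop}\label{equal}
We have $I^+=I^-$.
\end{prop}

The proof occupies this section.

\subsection{Changing the determinant and the polarisations}
By Lemma \ref{insertion} with $\beta=\sigma$ and by \eqref{definv}, the numbers $I^\pm$ do not change when $(C,c_0)$ is deformed. We may therefore assume that there is a double cover $p\colon C\to E$.

Write the class of the curve $\{(c,y): y+p(c)=o\}$ as $\sigma+\eta+2f$. This curve has square 0, and it meets $f$ once and $\sigma$ twice. Hence
\[\eta\cdot\sigma=\eta\cdot f=0,\qquad\eta^2=-4.\]
For a prime $k>9w^3$, consider the finite \'etale map
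\[\psi\colon S\to C\times E,\qquad(c,y)\mapsto\big(c,\ ky+2w\,p(c)\big).\]
The pullback of the class of a point depends quadratically on a map to $E$, so
\[D:=\psi^*\sigma=k^2\sigma+2wk\,\eta+8w^2f=kh+8w^2f,\qquad\text{where }h:=k\sigma+2w\eta.\]
Put
\[\CL'=\CO_S(h+df),\qquad H'_+=2wD+k^2f,\qquad H'_-=2D+(2w+1)k^2f.\]
The numbers $\CL'\cdot H'_\pm$ are odd, since $h\cdot f=k$. As $k\to\infty$, we have $H'_\pm/k^2\to H_\pm$. Walls are locally finite, so we can fix $k$ such that no wall meets the segment from $H_\pm$ to $H'_\pm/k^2$. Finally, $h\equiv\sigma\pmod2$, so any line bundle of class $h+df$ differs from $\CL$ by a square. Therefore
\begin{equation}\label{same}
M^\pm\cong M(S,\CL',H'_\pm),
\end{equation}
compatibly with obstruction theories and $\mu$-classes.

\subsection{The deformation}
We deform $S$ by varying $E$ in the target of $\psi$. Let $\CE\to T$ be a non-isotrivial family of elliptic curves $E_s$ over a smooth connected curve, with $E_0=E$ and with trivialised $k$-torsion. Put
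\[\widetilde C=\{(c,x)\in C\times E: kx=2w\,p(c)\},\qquad\CS=(\widetilde C\times\CE)/E[k],\]
where $E[k]$ acts by simultaneous translation. The action is free, so $\CS\to T$ is a smooth projective family of surfaces $S_s$. The map
\[\Psi\colon\CS\to C\times\CE,\qquad(c,x,y)\mapsto(c,ky),\]
is the quotient by $k$-torsion translations of $y$. The isomorphism $S_0\cong S$ given by $(c,x,y)\mapsto(c,y-x)$ identifies $\Psi_0$ with $\psi$.

Thus $D$ and $f$ extend to $\CS$ as pullbacks under $\Psi$. The resulting extensions of $H'_\pm$ are relatively ample, because $\Psi$ is finite. The class $D-8w^2f=kh$ is divisible by $k$ on $S_0$, hence on every fibre. So the fibrewise $k$-th roots of $\CO(D-8w^2f)$ form a finite \'etale cover of $T$. After replacing $T$ by a component of this cover, $h$ is the class of a line bundle on $\CS$. Hence we can choose $\CL'$ so that it extends to $\CS$.

\subsection{Proof of Proposition \ref{equal}}
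Choose $s\in T$ with $\Hom(\Jac(C),E_s)=0$; this excludes only countably many points. We claim that $S_s$ has no walls.

Divisor classes on $C\times E_s$ are spanned by the two factors. The deck transformations of $\Psi_s$ belong to the connected group $E_s$ acting on $S_s$, so they act trivially on cohomology. Hence $\Psi_s^*$ is an isomorphism of rational Hodge structures, and every divisor class on $S_s$ has the form
\[\xi=mh+jf,\qquad m,j\in\BQ.\]
Transport $\xi$ to $H^2(S_0,\BZ)$ along a path in $T$ and pair it with $\sigma$, $f$ and $\eta$. We find that $j$, $km$ and $8wm$ are integers. As $k$ is prime to $8w$, both $m$ and $j$ are integers. Since $h^2=-16w^2$, we have
\[\xi^2=2m\,(jk-8w^2m).\]
Suppose that $-2w\leq\xi^2<0$. Then $m$ and $jk-8w^2m$ are non-zero integers of absolute value at most $w$. This gives $|j|k\leq8w^3+w<k$, so $j=0$. But then $8w^2|m|\leq w$, which is absurd. The claim follows.

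By Lemma \ref{chamber}, $M(S_s,\CL',H'_+)=M(S_s,\CL',H'_-)$. By \eqref{definv} and \eqref{same},
\[\int_{[M^+]^\vir}\mu(D)=\int_{[M^-]^\vir}\mu(D).\]
Since $D\cdot f=k^2\neq0$, Lemma \ref{insertion} gives $I^+=I^-$. \qed

\section{Genus 1 invariants}\label{genus1}

\subsection{Reduction to an Euler characteristic}

\begin{lemma}\label{smooth}
The space $M^-$ is smooth and projective, all its Higgs fields vanish, and
\[I^-=-e([M^-/\Phi]).\]
\end{lemma}

\begin{proof}
Let $(F,\phi)\in M^-$. On the generic fibre of $\pi$, the field $\phi$ is an endomorphism, so it preserves the Harder--Narasimhan filtration. Hence $F$ itself is semistable on that fibre. Its degree there is odd, so it is geometrically stable and has only scalar endomorphisms. As $F$ is torsion-free,
\begin{equation}\label{simple}
\Hom(F,F\otimes\pi^*L)_0=0\quad\text{for all }L\in\Pic(C).
\end{equation}
Taking $L=\omega_C$ gives $\phi=0$ and, by Serre duality, $\Ext^2(F,F)_0=0$. By \eqref{triangle}, the tangent space of $M^-$ is $\Ext^1(F,F)_0$. So $M^-$ is the projective moduli space of $H_-$-stable sheaves, and it is smooth. By Riemann--Roch, its dimension is
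\begin{equation}\label{dim}
\dim\Ext^1(F,F)_0=\Delta(F)=2w.
\end{equation}

The obstruction bundle has fibres $\Ext^1(F,F\otimes\omega_S)_0\otimes\mathbf t$, so it is $\Omega_{M^-}\otimes\mathbf t$. The bundle $\Omega_{M^-}$ descends to an extension of $\CO$ by $\Omega_{[M^-/\Phi]}$. Therefore
\[I^-=\frac1t\int_{[M^-/\Phi]}t\cdot\eu\big(\Omega_{[M^-/\Phi]}\otimes\mathbf t\big)=(-1)^{2w-1}e([M^-/\Phi]).\qedhere\]
\end{proof}

\subsection{Sheaves on a fibre}
Let $G$ be the unique stable rank 2 bundle on $E$ with determinant $\CO(o)$ \cite{At}. By uniqueness it is fixed by $\Phi$.

Call a coherent sheaf on $E$ \emph{low} if all its Harder--Narasimhan slopes are less than $1/2$, and \emph{high} if all are greater than $1/2$. Torsion sheaves have slope $+\infty$. Put
\[|B|=\rk B-2\deg B,\]
which is positive for non-zero low sheaves. An unstable sheaf $V$ of rank 2 and degree 1 has no Harder--Narasimhan factor of slope $1/2$, since such a factor would be all of $V$. So there is a unique sequence
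\[0\to V^{\mathrm{high}}\to V\to V^{\mathrm{low}}\to0\]
with high kernel and low cokernel, and both are non-zero.

For any coherent sheaf $V$ on $E$, define an open subscheme of its Quot scheme by
\[Q_n(V)=\{B\subset V\ :\ B\text{ is low},\ V/B\text{ is high},\ |B|=n\}.\]
The next lemma is proved in Section \ref{quot}.

\begin{lemma}\label{local}
Let $n\geq1$.
\begin{enumerate}
\item[(i)] If $V$ is unstable of rank 2 and degree 1, then $e(Q_n(V))$ is $1$ for $n=|V^{\mathrm{low}}|$ and $0$ otherwise.
\item[(ii)] We have $e(Q_n(G))=0$ and $e([Q_n(G)/\Phi])=1/n$.
\end{enumerate}
\end{lemma}

\subsection{Elementary modifications}
We now let $w$ vary. Consider torsion-free rank 2 sheaves $F$ on $S$, with $\det F\in\Pic(C)\boxtimes\CO(o)$ and $\Delta(F)=2w$, which are stable on the generic fibre of $\pi$. Let $X_w$ be the set of such sheaves up to tensoring with $\Pic(C)$. They satisfy \eqref{simple} and \eqref{dim}. So $X_w$ is empty for $w<0$, and $\Pic(C)$ acts freely on isomorphism classes. For $w\geq1$ and $d\equiv w\pmod 2$, every class has a representative with determinant $\CL$. Hence $X_w=M^-/\Pic(C)[2]$, and
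\begin{equation}\label{cover}
e([M^-/\Phi])=2^{2g}\,e([X_w/\Phi]).
\end{equation}

Such a sheaf $F$ is flat over $C$. Its restriction $F_c$ to $\{c\}\times E$ is isomorphic to $G$, except for $c$ in a finite set $\Sigma(F)$, where it is unstable. Put
\[n(F)=\sum_{c\in\Sigma(F)}|F_c^{\mathrm{low}}|,\qquad\rho(F)=\ker\Big(F\to\bigoplus_{c\in\Sigma(F)}F_c^{\mathrm{low}}\Big).\]
A sheaf $B$ on a fibre has Chern character $(0,\ (\rk B)f,\ \deg B)$ on $S$. Therefore
\[\Delta(\rho(F))=\Delta(F)-2n(F).\]
If $\Sigma(F)$ is empty, then $F\cong L\boxtimes G$ for the line bundle $L=\pi_*\mathcal Hom(\CO_C\boxtimes G,F)$, and $\Delta(F)=0$. Otherwise $1\leq n(F)\leq w$. So $X_0$ is the single point $\CO_C\boxtimes G$, and for $w\geq1$ we have a decomposition and $\Phi$-equivariant maps
\[X_w=\coprod_{n=1}^wX_{w,n},\qquad X_{w,n}=\{F: n(F)=n\},\qquad\rho\colon X_{w,n}\to X_{w-n}.\]
Harder--Narasimhan filtrations exist in families after stratifying the base. Hence these sets and maps, and the bijection below, are constructible.

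\begin{lemma}\label{fibre}
The fibre of $\rho\colon X_{w,n}\to X_{w-n}$ over $F'$ is in bijection with the following data:
\begin{itemize}
\item a divisor $\sum n_c\,c\in\Sym^nC$ whose support $\Sigma$ contains $\Sigma(F')$,
\item a point $(B_c)$ of $\prod_{c\in\Sigma}Q_{n_c}(F'_c)$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\rho(F)=F'$, and put $\Sigma=\Sigma(F)$. The two sheaves agree away from $\Sigma\times E$, so $\Sigma\supset\Sigma(F')$. Consider the chain
\[F'(-\Sigma\times E)\ \subset\ F(-\Sigma\times E)\ \subset\ F'\ \subset\ F.\]
Over $c\in\Sigma$, its successive quotients are $F_c^{\mathrm{low}}$, $F_c^{\mathrm{high}}$, $F_c^{\mathrm{low}}$. The first two exhibit a low subsheaf $B_c\cong F_c^{\mathrm{low}}$ of $F'_c$ with high quotient. We set $n_c=|B_c|$.

Conversely, given the data, define $F$ by letting $F(-\Sigma\times E)$ be the preimage of $\bigoplus B_c$ in $F'$. The same chain gives exact sequences
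\[0\to F'_c/B_c\to F_c\to B_c\to0,\qquad c\in\Sigma.\]
So $\Sigma(F)=\Sigma$, $F_c^{\mathrm{low}}=B_c$ and $\rho(F)=F'$. By \eqref{simple}, an identification of $F'$ with a twist of $\rho(F)$ is unique up to a scalar. Hence the two constructions are well defined on classes and are mutually inverse.
\end{proof}

\subsection{The recursion}
For $w,n\geq1$, put $a(w,n)=e([X_{w,n}/\Phi])$. This is zero if $w<n$.

\begin{prop}\label{recursion}
We have $a(w,n)=a(w-n,n)$ for $w>n$, and $a(n,n)=(2-2g)/n$.
\end{prop}

\begin{proof}
Let $w>n$ and $F'\in X_{w-n}$. By Lemma \ref{local}, the product in Lemma \ref{fibre} has Euler characteristic 0 unless $\Sigma=\Sigma(F')$ and $n_c=|(F'_c)^{\mathrm{low}}|$ for all $c\in\Sigma$. In that case it has Euler characteristic 1. So the fibre of $\rho$ over $F'$ has Euler characteristic 1 if $n(F')=n$, and 0 otherwise. This proves the first formula.

Let $w=n$, so that $F'=\CO_C\boxtimes G$. Lemma \ref{fibre} gives a $\Phi$-invariant map $X_{n,n}\to\Sym^nC$ with fibres $\prod Q_{n_c}(G)$. If there are at least two factors, the projection to one of them is equivariant and has fibres of Euler characteristic 0. Such divisors contribute nothing. The remaining divisors $n\cdot c$ form a copy of $C$, and each contributes $e([Q_n(G)/\Phi])=1/n$.
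\end{proof}

\begin{thm}\label{main}
For $w\geq1$ and $d\in\{0,1\}$,
\[\QM^{1,\bullet}_{d,w}=\begin{cases}(2g-2)\,2^{2g}\sum_{n\mid w}n^{-1}&\text{if }w\equiv d\pmod2,\\ 0&\text{otherwise.}\end{cases}\]
\end{thm}

\begin{proof}
In the second case $M^+$ is empty. In the first case, \eqref{dictionary}, Proposition \ref{equal}, Lemma \ref{smooth} and \eqref{cover} give
\[\QM^{1,\bullet}_{d,w}=I^+=I^-=-2^{2g}\sum_{n=1}^wa(w,n).\]
By Proposition \ref{recursion}, $a(w,n)$ equals $(2-2g)/n$ if $n$ divides $w$, and 0 otherwise.
\end{proof}

Since $\Usf(q)=-\sum_{w\geq1}q^w\sum_{n\mid w}n^{-1}$, taking odd and even parts gives Theorems \ref{A} and \ref{B}.

\section{Quot schemes}\label{quot}

It remains to prove Lemma \ref{local}. By Atiyah \cite{At}, an indecomposable bundle $W$ of rank $r\leq2$ on $E$ is a line bundle, a stable bundle of odd degree determined by its determinant, or a twist of the unique non-split extension of $\CO$ by $\CO$. In each case $W$ is semistable, and
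\[\tau_{rx}^*W\otimes P_x^{-\deg W}\cong W\quad\text{for all }x\in E.\]
Each $x$ therefore gives an automorphism of the Quot scheme of $W$. It changes the determinant of a subsheaf $B$ by
\begin{equation}\label{move}
\det B\ \longmapsto\ \det B\otimes P_x^{\,r\deg B-\deg W\cdot\rk B}.
\end{equation}
If $B\neq0$ and $W$ have different slopes, the exponent is non-zero. These automorphisms then permute transitively the fibres of the map $B\mapsto\det B\in\Pic^{\deg B}(E)$.

\subsection{Unstable sheaves}
Write $V=\bigoplus V_i$ with $V_i$ indecomposable. Each $V_i$ is torsion or a semistable bundle of slope different from $1/2$, so it is high or low. The torus which scales the summands acts on $Q_n(V)$. Its fixed points are the sums $\bigoplus B_i$, where $B_i\subset V_i$ is low with high quotient. Fixing the ranks and degrees of the $B_i$ splits the fixed locus into products, with one factor for each $i$.

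Consider a factor in which $B_i\neq0,V_i$. Then $V_i$ is a bundle, and its slope is greater than that of $B_i$. By \eqref{move}, this factor maps to an elliptic curve with isomorphic fibres, so it has Euler characteristic 0.

Thus only the fixed points with every $B_i\in\{0,V_i\}$ contribute. This forces $B$ to be the sum of the low summands, which is isomorphic to $V^{\mathrm{low}}$. It lies in $Q_n(V)$ exactly when $n=|V^{\mathrm{low}}|$. This proves (i).

\subsection{The stable bundle}
By stability, every non-zero proper subsheaf of $G$ is low with high quotient. So $Q_n(G)$ consists of all $B\subset G$ with $|B|=n$, and $n$ determines the rank and degree of $B$. By \eqref{move}, an element $x\in\Phi$ multiplies $\det B$ by $P_x^{-n}$. This action on $\Pic^{\deg B}(E)$ is transitive, with stabilisers of order $n^2$. If $Z$ is a fibre of $B\mapsto\det B$, we obtain
\[e(Q_n(G))=0,\qquad e([Q_n(G)/\Phi])=e(Z)/n^2.\]
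We have to show that $e(Z)=n$.

If $n$ is odd, then $B$ is a fixed line bundle of degree $(1-n)/2$, and $Z=\p\Hom(B,G)=\p^{n-1}$.

If $n=2m$, then $G/B$ is torsion of length $m$. Its support, with multiplicities, defines a map from $Z$ to a complete linear system $\Lambda\cong\p^{m-1}$. Near a given divisor of $\Lambda$, trivialise $G$ and scale one summand. The fixed quotients are the sheaves $\CO_{D_1}\oplus\CO_{D_2}$, one for each way of writing the divisor as a sum $D_1+D_2$ of effective divisors. Therefore
\[e(Z)=e\big(\{(D_1,D_2): D_1+D_2\in\Lambda\}\big).\]
The pairs with $\deg D_1=i$, for $0<i<m$, form a $\p^{i-1}\times\p^{m-i-1}$-bundle over $\Pic^i(E)$ and contribute 0. The cases $i=0$ and $i=m$ give two copies of $\Lambda$. So $e(Z)=2m=n$, which proves (ii). \qed

\end{document}
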